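# Shortest products in finite matrix semigroups and in two-letter automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every element of a finite semigroup of rational $n\times n$ matrices is a product of $2^{O(n\log n)}$ generators. The best previous bound was $2^{O(n^2\log n)}$, and the known lower bound is $2^{n+o(n)}$. We lower the bound for a shortest zero product from $3^{n^2}$ to $O(n^22^n)$. We also show that two letters suffice to attain the extremal growth rates of the diameter of transformation semigroups and of carefully synchronising words. This refutes a conjecture of Ryzhikov.

## 1. Results

The *diameter* of a finite semigroup with given generators is the least $\ell$ such that every element is a product of at most $\ell$ generators.

### Rational matrices

Weber and Seidl [13] bounded the diameter of a finite semigroup of nonnegative integer $n\times n$ matrices by $O(n!)$. For rational matrices the best known bound is $2^{O(n^2\log n)}$, due to Bumpus, Haase, Kiefer, Stoienescu and Tanner [4]; see also [1]. For irreducible semigroups, the cardinality bound of Kiefer and Ryzhikov [7] (see also [12]) gives $3^{n^2}$. The best lower bound is Panteleev's $2^{n+\Theta(\sqrt{n\log n})}$ [9].

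Our main theorem determines the exponent up to a logarithmic factor.

**Theorem A.** There is a function $f(n)=n^{(18+o(1))n}$ with the following property. If $A_1,\dots,A_L\in\mathbb Q^{n\times n}$ generate a finite semigroup and $L\ge f(n)$, then there are $0<p<q<L$ with
$$A_1\cdots A_p\,A_{q+1}\cdots A_L=A_1\cdots A_L .$$
In particular, every finite semigroup of rational $n\times n$ matrices has diameter $2^{O(n\log n)}$ with respect to every generating set.

The deletion statement is optimal up to the constant in the exponent. List the permutation matrices as $P_0,\dots,P_{n!-1}$ and put $A_i=P_{i-1}^{-1}P_i$. No factor of this word can be deleted.

For a shortest product equal to zero, Almeida and Steinberg [2] proved the bound $(2n-1)^{n^2}$. Kiefer and Ryzhikov [7] improved it to $3^{n^2}$, and their bound also covers products of minimum rank.

**Theorem B.** If a finite semigroup of rational $n\times n$ matrices has minimum rank $r<n$, then some product of at most $(2^{n-r}-1)\,n(n+1)/2$ generators has rank $r$.

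### Two-letter automata

In a partial deterministic finite automaton (partial DFA), each word acts as a partial transformation of the states. A word is *carefully synchronising* if it acts as a total constant map. Over partial DFAs with $n$ states and $m$ letters, let $\operatorname{car}(n,m)$ be the maximum length of a shortest carefully synchronising word, when one exists. Let $\operatorname{diam}(n,m)$ be the maximum diameter of the transition monoid.

For all $m$, it is known that
$$\operatorname{car}(n,m)\le 3^{n/3+o(n)},\qquad \operatorname{diam}(n,m)\le 2^ne^{(1+o(1))\sqrt{(n/2)\ln n}}. \tag{1}$$
The first bound is due to Rystsov [10] (see also [6]) and is attained with linearly many letters [8, 10]. The second is due to Panteleev [9]. Ryzhikov [11] showed that it is attained with a sufficiently large constant number of letters.

For small alphabets, the best known lower bounds are those of [11], which improve on [3]:
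$$\operatorname{car}(n,2)=\Omega(2^{n/3}),\qquad \operatorname{car}(n,3)=\Omega(4^{n/5}),\qquad \operatorname{diam}(n,2)=\Omega(4^{n/5}).$$
Ryzhikov conjectured that the first two are tight. He named upper bounds on $\operatorname{car}(n,2)$ and $\operatorname{car}(n,3)$ as his main open problem, and also asked for a better upper bound on $\operatorname{diam}(n,2)$. We show that the bounds (1) are already sharp for two letters.

**Theorem C.**

1. $\operatorname{car}(n,2)\ge 3^{n/3-O(\log^3 n)}$. Hence $\operatorname{car}(n,m)=3^{n/3+o(n)}$ for every $m\ge2$.
2. $\operatorname{diam}(n,m)=2^ne^{(1+o(1))\sqrt{(n/2)\ln n}}$ for every $m\ge 2$.

The proofs of the three theorems are independent.

## 2. Proof of Theorem A

The argument of [4] splits a word into blocks of higher rank and pays a factor $2^{O(n\log n)}$ at each of $n$ ranks. We pay only a polynomial factor per rank.

To do so, we maintain a low-rank matrix $F$, indexed by positions of the word. Its nonzero entries certify that deleting or repeating a factor is invisible in a certain context. Raising the rank of the context by $\Delta$ multiplies the rank of $F$ by $n^{O(\Delta)}$ (Lemma 4). When the word is split into blocks, the rank of $F$ is shared among them, so the number of blocks costs nothing (Lemma 5). Bounding lengths by the rank of a triangular matrix is in the spirit of the exterior-algebra argument in [4].

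### 2.1 A criterion for deletion

Matrices act on column vectors. Let $S$ be the finite monoid generated by the $A_i$. After a rational change of basis, $S$ is block upper triangular, with diagonal blocks irreducible over $\mathbb Q$.

Write $\bar A$ for the block diagonal part of $A$. Then $A\mapsto\bar A$ is a homomorphism onto a finite monoid $\bar S$. It preserves traces, and $\operatorname{rk}\bar A\le\operatorname{rk}A$. For $0\le p\le q\le L$ put
$$w(p,q)=\bar A_{p+1}\cdots\bar A_q ,$$
with $w(p,p)$ the identity. Let $\kappa$ be the least power of two with $\kappa\ge n$.

**Lemma 1.** Let $i<p<q<j$. Suppose that

- $w(i,j)$ is an idempotent of rank $\rho$, and $w(i,p)\,w(q,j)=w(i,j)$;
- each of $[i,p]$ and $[q,j]$ contains integers $t_0<\dots<t_\kappa$ with $\operatorname{rk}w(t_{s-1},t_s)=\rho$ for all $s$.

Then deleting $A_{p+1}\cdots A_q$ does not change $A_1\cdots A_L$.

*Proof.* We first prove the following claim by induction on $m$. Let $X_1,\dots,X_{2^m}$ be block upper triangular with at most $2^m$ diagonal blocks. If every $\bar X_s$ and the product $\bar X_1\cdots\bar X_{2^m}$ have rank $\rho$, then $X_1\cdots X_{2^m}$ has rank $\rho$.

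This is trivial for one diagonal block. Otherwise, split the diagonal blocks into two consecutive groups of at most $2^{m-1}$ blocks. In each group, the barred product has rank at most that of each barred factor. The total ranks agree, so equality holds in both groups. Call the two ranks $\rho_1$ and $\rho_2$.

Multiplying the first and second halves of the product gives
$$\begin{pmatrix}P&C\\0&R\end{pmatrix}\begin{pmatrix}P'&C'\\0&R'\end{pmatrix}=\begin{pmatrix}PP'&PC'+CR'\\0&RR'\end{pmatrix}.$$
By induction, $P,P'$ have rank $\rho_1$ and $R,R'$ have rank $\rho_2$. The diagonal parts show that $\operatorname{rk}PP'\ge\rho_1$ and $\operatorname{rk}RR'\ge\rho_2$. Hence $PP'$ has the column space of $P$, and $RR'$ has the row space of $R'$. Column and row operations therefore clear the upper right corner, and the rank is $\rho_1+\rho_2=\rho$. This proves the claim.

Put $X=A_{i+1}\cdots A_p$, $Y=A_{p+1}\cdots A_q$ and $Z=A_{q+1}\cdots A_j$. Since $\operatorname{rk}w(i,j)=\rho$, we may move $t_0$ and $t_\kappa$ to the ends of their intervals without changing the ranks. The claim then gives $\operatorname{rk}X=\operatorname{rk}Z=\rho$.

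Both $XYZ$ and $XZ$ thus have rank at most $\rho$ and trace $\rho$. Any such element of $S$ is an idempotent of rank $\rho$. Indeed, it has at most $\rho$ nonzero eigenvalues, all roots of unity, so it has exactly $\rho$ and they all equal $1$. On its image it is then unipotent and of finite order, hence the identity.

The two idempotents have the image of $X$ and the kernel of $Z$. So $XYZ=XZ$. ∎

### 2.2 A rigidity lemma

**Lemma 2.** There are a norm $\|\cdot\|$ on $\mathbb R^n$ and a lattice $\Gamma\subset\mathbb Q^n$ such that every nonzero vector of $\Gamma$ has norm at least $1$, and the finite set $\Omega=\{v\in\Gamma:\|v\|\le1\}$ spans $\mathbb Q^n$ and satisfies $\bar S\Omega\subseteq\Omega$.

*Proof.* On one irreducible block $\mathbb Q^d$, take the lattice $\sum_{s\in\bar S}s\mathbb Z^d$ and the norm $\max_{s\in\bar S}\|sv\|_2$. The lattice is invariant, and $\bar S$ does not increase the norm. Rescale the norm so that a shortest nonzero lattice vector has norm $1$. Its orbit lies in the unit ball and spans the block, by irreducibility.

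Now take the direct sum of these lattices and the maximum of these norms. ∎

Let $u\in\bar S$ have rank $\rho\ge1$, and work in its real column space. Let $\Gamma_u\subseteq\Gamma$ be the lattice generated by $u\Omega$. Let $E_u$ be the origin-centred ellipsoid of least volume containing $u\Omega$, and let $|\cdot|_u$ be the Euclidean norm with unit ball $E_u$.

John's theorem for symmetric convex bodies gives $\rho^{-1/2}E_u\subseteq\operatorname{conv}(u\Omega)$. Hence $\|v\|\le\sqrt\rho\,|v|_u$, and
$$|v|_u\ge\rho^{-1/2}\qquad\text{for all nonzero }v\in\Gamma_u. \tag{2}$$

Define $\Phi(u)=\operatorname{vol}E_u/\operatorname{covol}\Gamma_u$. Then
$$2^\rho/\rho!\ \le\ \Phi(u)\ \le\ 2^\rho\rho^{\rho/2}. \tag{3}$$
The lower bound holds because $E_u$ contains the cross-polytope on $\rho$ independent vectors of $\Gamma_u$. The upper bound follows from (2) and Minkowski's convex body theorem.

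If $s\in u\bar S$ also has rank $\rho$, then $s\Omega\subseteq u\Omega$. Therefore
$$\frac{\Phi(u)}{\Phi(s)}=\frac{\operatorname{vol}E_u}{\operatorname{vol}E_s}\cdot[\Gamma_u:\Gamma_s], \tag{4}$$
and both factors are at least $1$.

Put $\varepsilon=1/(96n^4)$.

**Lemma 3.** Let $u\in\bar S$ and $s\in u\bar S$ have rank $\rho\ge1$, with $\Phi(u)\le(1+\varepsilon)\Phi(s)$. Let $h$ be an invertible linear map of their common column space such that $hs\in u\bar S$. Then $\delta=\rho-\operatorname{tr}h$ is an integer with
$$0\le\delta\le2\operatorname{rk}(h-1),$$
and $\delta=0$ only if $h=1$.

*Proof.* By (4), $\Gamma_s=\Gamma_u$ and $\operatorname{vol}E_u\le(1+\varepsilon)\operatorname{vol}E_s$. Since $h(s\Omega)\subseteq u\Omega$, the map $h$ sends $\Gamma_u$ into itself. So $\delta\in\mathbb Z$ and $|\det h|\ge1$.

Use the Euclidean norm $|\cdot|=|\cdot|_u$, and let $\sigma_1,\dots,\sigma_\rho$ be the singular values of $h$. The ellipsoid $\{v:|v|^2+|hv|^2\le2\}$ contains $s\Omega$, so its volume is at least $\operatorname{vol}E_s$. This gives
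$$\prod_i\frac{1+\sigma_i^2}{2}\le(1+\varepsilon)^2\le1+3\varepsilon .$$
Dividing by $\prod_i\sigma_i\ge1$ yields $\prod_i\cosh(\ln\sigma_i)\le1+3\varepsilon$. As $\cosh t\ge1+t^2/2$, we obtain $|\ln\sigma_i|\le\sqrt{6\varepsilon}=1/(4n^2)$. In particular $\sigma_i^2<1+1/n^2$.

The squared Frobenius norm of $h-1$ is therefore
$$\sum_i\sigma_i^2-2\operatorname{tr}h+\rho\ <\ 2\delta+\frac1\rho .$$
This forces $\delta\ge0$.

If $\delta=0$, then $|hv-v|<\rho^{-1/2}$ for every $v\in s\Omega$. By (2), $h$ fixes this spanning set, so $h=1$.

Finally,
$$\delta=\operatorname{tr}(1-h)\le(1+\max_i\sigma_i)\operatorname{rk}(h-1)\le2\operatorname{rk}(h-1)+\tfrac12,$$
and $\delta$ is an integer. ∎

### 2.3 Certificates

An *interval* is a set $I=[a,b]$ of consecutive integers in $[0,L]$, and $|I|=b-a+1$. Its *height* is $\operatorname{rk}w(a,b)$ if $a<b$, and $n+1$ if $a=b$. Passing to a subinterval cannot decrease the height.

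A *certificate* on $I$ is a triple $(x,z,F)$. Here $x,z\in\mathbb Q^{n\times n}$, and $F$ is a rational $I\times I$ matrix with nonzero diagonal entries such that
$$F(p,q)\ne0\quad\Longrightarrow\quad x\,w(a,p)\,w(q,b)\,z=x\,w(a,b)\,z. \tag{5}$$
For $p<q$ the left side of the equation deletes a factor. For $p>q$ it repeats one.

The *level* of the certificate is $\operatorname{rk}(x\,w(a,b)\,z)$. It is at most the height of $I$. A certificate restricts to a subinterval $J=[c,d]$ with the same level: use $x\,w(a,c)$, $w(d,b)\,z$ and the principal submatrix $F_J$.

Put
$$N=1+\lfloor 3n\ln n/\varepsilon\rfloor,\qquad M=(n^2+1)^6 .$$

**Lemma 4 (raising the level).** Let $I$ have height $\rho\le n$ and a certificate $(x,z,F)$ of level $r<\rho$. Then $I$ can be partitioned into

- at most $N+1$ intervals of height greater than $\rho$, and
- at most $N$ intervals, each having a certificate of level $\rho$ whose matrix has rank at most $M^{\rho-r}\operatorname{rk}F$.

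*Proof.* Let $I=[a,b]$ and $\Delta=\rho-r$.

*The partition.* Remove the longest initial interval of height greater than $\rho$. For the remaining positions $p$, the matrix $w(a,p)$ has rank $\rho$. By (3) and (4), $\Phi(w(a,p))$ is nonincreasing in $p$ and varies by a factor of at most $n^{3n/2}$. Since $\ln(1+\varepsilon)\ge\varepsilon/2$, these positions split greedily into at most $N$ intervals $[c,d]$ with
$$\Phi(w(a,c))\le(1+\varepsilon)\,\Phi(w(a,d)).$$
From each $[c,d]$, remove the longest final interval of height greater than $\rho$. It remains to construct a certificate on the rest, $J=[c,d']$, when this is nonempty.

*The maps $h(p,q)$.* Put $u=w(a,c)$ and $s=w(a,d)$, and let $W$ be their common column space. For $p,q\in J$ let
$$X(p,q)=w(a,p)\,w(q,d)\in u\bar S .$$
Both $w(q,d)$ and $s=w(a,q)w(q,d)$ have rank $\rho$. Hence $\ker s=\ker w(q,d)\subseteq\ker X(p,q)$.

Fix a linear map $s^+\colon W\to\mathbb Q^n$ with $ss^+=1_W$, and define $h(p,q)=X(p,q)s^+\colon W\to W$. Then
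$$h(p,q)\,s=X(p,q),\qquad h(p,p)=1 .$$

Let $z'=w(d,b)z$. Since $xsz'$ has rank $r$, there are matrices $U,V$ with $Uxsz'V=1_r$. Put $\alpha=sz'V\colon\mathbb Q^r\to W$ and $\beta=(Ux)|_W$, so that $\beta\alpha=1_r$. As a basis of $W$, take the columns of $\alpha$ followed by a basis of $\ker\beta$. In this basis write
$$h=\begin{pmatrix}h_{11}&h_{12}\\h_{21}&h_{22}\end{pmatrix},$$
where $h_{11}=\beta h\alpha$ and $h_{22}$ is $\Delta\times\Delta$. (If $r=0$, then $h=h_{22}$.)

If $F(p,q)\ne0$, then (5) says $xX(p,q)z'=xsz'$. So $h=h(p,q)$ has $h_{11}=1_r$, and consequently
$$\det h=\det(h_{22}-h_{21}h_{12}),\qquad \operatorname{rk}(h-1)\le2\Delta. \tag{6}$$

*The new certificate.* Define
$$\Pi(h)=\det(h_{22}-h_{21}h_{12})\prod_{t=1}^{4\Delta}(\rho-\operatorname{tr}h-t),\qquad F'(p,q)=F(p,q)\,\Pi(h(p,q)).$$
Since $\Pi(1)\neq0$, the diagonal entries of $F'$ are nonzero.

Suppose $F'(p,q)\ne0$. By (6), $h=h(p,q)$ is invertible, and Lemma 3 gives $\rho-\operatorname{tr}h\in\{0,\dots,4\Delta\}$. The product in $\Pi$ excludes every value but $0$. So $h=1$ by Lemma 3, which means $X(p,q)=s$. Thus $(w(a,c),\,w(d',d),\,F')$ is a certificate on $J$ of level $\operatorname{rk}s=\rho$.

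Finally, $\Pi(h(p,q))$ is a polynomial of degree at most $6\Delta$ in the $n^2$ entries of $w(a,p)$, with coefficients depending only on $q$. There are at most $(n^2+1)^{6\Delta}=M^\Delta$ monomials of such degree, so the matrix $(\Pi(h(p,q)))_{p,q}$ has rank at most $M^\Delta$. Rank is submultiplicative under entrywise products. Hence $\operatorname{rk}F'\le M^\Delta\operatorname{rk}F$. ∎

From now on, **assume that no factor can be deleted as in Theorem A**.

**Lemma 5 (sharing the rank).** Let $I$ have a certificate $(x,z,F)$ of level $\rho$. Let $T\ge1$, and suppose that $|B|\le T\operatorname{rk}F_B$ for every subinterval $B$ of height greater than $\rho$. Then
$$|I|\le4(\kappa+1)\,T\operatorname{rk}F .$$

*Proof.* Partition $I=[a,b]$ from left to right into *blocks*, each as long as possible subject to having height greater than $\rho$. If $t,t'$ are the first points of two consecutive blocks, then $\operatorname{rk}w(t,t')=\rho$.

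Call a pair $p<q$ with $F(p,q)\ne0$ a *shortcut*. Group the blocks from left to right into *chunks* $C_1,C_2,\dots$, closing a chunk as soon as it has at least $\kappa+1$ blocks and contains a shortcut. Only the last chunk may fail these conditions.

Every chunk $C$ satisfies
$$|C|\le(\kappa+1)\,T\operatorname{rk}F_C. \tag{7}$$
This is immediate if $C$ has at most $\kappa+1$ blocks. Otherwise, $C$ without its last block contains no shortcut. On that part $F$ is triangular with nonzero diagonal, so that part has at most $\operatorname{rk}F_C$ points. Then $|C|\le(1+T)\operatorname{rk}F_C$, which implies (7).

We claim that $F(j,i)=0$ whenever $i\in C_t$, $j\in C_{t'}$ and $t'\ge t+4$. Suppose not, and choose a shortcut $p<q$ in $C_{t+2}$. The intervals $[i,p]$ and $[q,j]$ contain $C_{t+1}$ and $C_{t+3}$ respectively. So they satisfy the second hypothesis of Lemma 1, and $w(i,p)$, $w(q,j)$ and $y=w(i,j)$ all have rank $\rho$.

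Put $x'=x\,w(a,i)$ and $z'=w(j,b)\,z$. Applying (5) to $(j,i)$ and to $(p,q)$ gives
$$x'y^2z'=x'yz'=x'\,w(i,p)\,w(q,j)\,z'. \tag{8}$$
Factor $y=UV$, with $U$ of size $n\times\rho$ and $V$ of size $\rho\times n$. Since $x'yz'$ has rank $\rho$, the map $x'U$ is injective and $Vz'$ is surjective. So $x'$ and $z'$ can be cancelled around matrices of the form $UGV$.

The matrices $y$ and $y^2$ have this form. So does $w(i,p)w(q,j)$, because $w(i,p)$ has the column space of $y$ and $w(q,j)$ has its row space. Thus (8) gives
$$y^2=y=w(i,p)\,w(q,j).$$
Lemma 1 now deletes a factor, a contradiction. This proves the claim.

By the claim, $F$ is block triangular on the union of the chunks whose indices lie in one residue class modulo $4$. Hence $\sum_t\operatorname{rk}F_{C_t}\le4\operatorname{rk}F$. Summing (7) finishes the proof. ∎

### 2.4 The induction

Put $K=N+1+4N(\kappa+1)$. We show, by downward induction on $\rho\in\{0,\dots,n+1\}$, that every interval $I$ of height at least $\rho$ with a certificate $(x,z,F)$ of any level $r$ satisfies
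$$|I|\le K^{n+1-\rho}M^{n-r}\operatorname{rk}F. \tag{9}$$

For $\rho=n+1$ the interval is a single point, and (9) holds.

Let $\rho\le n$. We may assume that $I$ has height exactly $\rho$, so $r\le\rho$. By induction, Lemma 5 applies with $T=(KM)^{n-\rho}$ to every certificate of level $\rho$. Thus every interval $J$ with such a certificate, with matrix $F'$, satisfies
$$|J|\le4(\kappa+1)(KM)^{n-\rho}\operatorname{rk}F'. \tag{10}$$
This proves (9) when $r=\rho$.

If $r<\rho$, apply Lemma 4. On the intervals of greater height, use the induction hypothesis with the restricted certificate. On the others, use (10). The result is
$$|I|\le\bigl(N+1+4N(\kappa+1)\bigr)K^{n-\rho}M^{n-r}\operatorname{rk}F,$$
which is (9).

The interval $[0,L]$ has a certificate of level $0$, given by $x=z=0$ and the all-ones matrix $F$. By (9), $L+1\le K^{n+1}M^n$. Since $K=O(n^6\log n)$, Theorem A holds with
$$f(n)=K^{n+1}M^n=n^{(18+o(1))n}.\qquad∎$$

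## 3. Proof of Theorem B

We use the same symbol for a word over the generators and for its matrix. Put $D=n(n+1)/2$. It suffices to prove the following statement.

> If $\operatorname{rk}w>r$, then $\operatorname{rk}(wuw)<\operatorname{rk}w$ for some word $u$ of length at most $D$.

Indeed, start with the empty word and apply this at most $n-r$ times. Each step takes length $\ell$ to at most $2\ell+D$, which gives the stated bound.

Suppose the statement fails for $w$, and let $W$ be the column space of $w$. As $u$ ranges over all words, the maps $(wu)|_W$ form a finite semigroup of endomorphisms of $W$. Those with $|u|\le D$ are invertible by assumption, so they generate a finite group. Choose a positive definite quadratic form $\varphi$ on $W$ that is invariant under this group.

For every word $u$, define a quadratic form on $\mathbb Q^n$ by $\varphi_u(v)=\varphi(wuv)$. Let $H_t$ be the affine hull of $\{\varphi_u:|u|\le t\}$. For each generator $a$ we have $\varphi_{ua}=\varphi_u\circ a$, and composition with $a$ is linear on quadratic forms. So once $H_{t+1}=H_t$, the sequence $H_t$ is constant. Quadratic forms on $\mathbb Q^n$ form a space of dimension $D$, so $H_D$ contains every $\varphi_u$.

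The affine condition $\varphi_u|_W=\varphi$ holds for $|u|\le D$, and hence for all $u$. Thus every word $u$ is injective on $W$. All words then have rank at least $\operatorname{rk}w>r$, a contradiction. ∎

## 4. Proof of Theorem C

Duplicating a letter changes neither quantity, so by (1) it suffices to prove the lower bounds for $m=2$. We picture tokens on states. A letter moves them, and *kills* a token on a state where it is undefined.

The idea is to store the data on a rotating belt, on almost all of which the letters act identically.

### 4.1 Two tools

Call a state *plain* if all letters are defined on it and send it to the same state. Call it *special* otherwise. In the standard binary encoding of an alphabet, only special states need to be copied.

**Lemma 6.** Let $\mathcal A$ be a partial DFA with $m$ letters and $n$ states, of which $s$ are special. There is a two-letter partial DFA $\mathcal B$ with $n+(m-1)s$ states whose diameter is at least that of $\mathcal A$.

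If $\mathcal A$ has a total letter and a carefully synchronising word, then $\mathcal B$ has a carefully synchronising word. Its shortest one is at least as long as that of $\mathcal A$.

*Proof.* Let the letters be $x_0,\dots,x_{m-1}$, with $x_{m-1}$ total if possible. Replace each special state $q$ by copies $q_0=q,q_1,\dots,q_{m-1}$. Define two letters:

- $a$ fixes plain states and sends $q_i$ to $q_{\min(i+1,m-1)}$;
- $b$ sends a plain state to its unique successor and sends $q_i$ to $q\cdot x_i$.

On the original states, $a^ib$ acts as $x_{\min(i,m-1)}$. So $v=a^{i_1}b\cdots a^{i_t}b\,a^j$ acts on them as a word of $\mathcal A$ of length $t\le|v|$, followed by a map sending each state to one of its own copies. Every word of $\mathcal A$ has such an encoding, and the action of $v$ determines the action of the decoded word. This gives both length comparisons.

If $x_{m-1}$ is total, then $a^{m-1}b$ is total and maps all states to original states. Following it by the encoding of a carefully synchronising word of $\mathcal A$ carefully synchronises $\mathcal B$. ∎

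We can always pad an automaton with states that copy the outgoing transitions of an existing state. This preserves both lower bounds.

**Counters.** Suppose that some letters are declared *counted* and some are declared *end letters*; a letter may be both. A *pass* is a word whose last letter, and no other, is an end letter.

To force exactly $h$ counted letters in each pass, take pairwise coprime $m_1,\dots,m_t$ with product greater than $h$. Add disjoint cycles of states $\mathbb Z/m_1,\dots,\mathbb Z/m_t$, each with a token at $0$. Replace each letter by $t$ variants, which act like that letter on the old states. On the cycles they act as follows.

- Variant $i$ of a counted letter kills the residue $h$ of cycle $i$ and adds $1$ everywhere else. An uncounted letter does nothing.
- An end letter then sends $h$ to $0$ in every cycle and kills all other residues.

Suppose the tokens represent $v\in[0,h]$. By the Chinese remainder theorem, some variant can increment them if and only if $v\ne h$. The end step succeeds if and only if $v=h$.

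So a word has a choice of variants keeping these tokens alive exactly when each complete pass has $h$ counted letters and the remaining suffix has at most $h$.

### 4.2 Careful synchronisation

We simulate a ternary counter, as in the large-alphabet constructions [8, 10, 11].

The belt has states $(i,d)$ with $1\le i\le k$ and $d\in\{0,1,2\}$; the index $i$ is the *cell*. Every letter sends $(i,d)$ to $(i-1,d)$ for $i\ge2$. There are also four mode states $\mathsf W,\mathsf C,\mathsf N,\mathsf F$.

Each row of the following table defines an ordinary letter and an end letter. They differ only in the new mode. Transitions on the modes and on cell $1$ that are not listed are undefined.

| Letter | Action on cell 1 | Mode (ordinary) | Mode (end) |
|---|---|---|---|
| wipe | $(1,d)\mapsto(k,0)$ for all $d$ | $\mathsf W\mapsto\mathsf W$ | $\mathsf W\mapsto\mathsf C$ |
| carry | $(1,2)\mapsto(k,0)$ | $\mathsf C\mapsto\mathsf C$ | $\mathsf C\mapsto\mathsf F$ |
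| add | $(1,d)\mapsto(k,d+1)$ for $d=0,1$ | $\mathsf C\mapsto\mathsf N$ | $\mathsf C\mapsto\mathsf C$ |
| copy | $(1,d)\mapsto(k,d)$ for all $d$ | $\mathsf N\mapsto\mathsf N$ | $\mathsf N\mapsto\mathsf C$ |

Attach a counter with $h=k$ that counts all these letters. As moduli, take the shortest initial segment of the primes with product greater than $k$. These primes are $O(\log k)$ by Chebyshev's estimate. Then add two more letters:

- *reset* sends every mode to $\mathsf W$, every cycle to its state $0$, and $(1,d)$ to $(k,0)$. It is total.
- *finish* sends $\mathsf F$, all cycle states and all states of cell $1$ to $\mathsf F$. It kills the other modes.

Put a token on every state and apply a carefully synchronising word. It must start with *reset*, the only letter defined on all modes. It must contain *finish*, since no other letter merges a belt token with a mode token. Until the first *finish*, every cell is occupied.

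Consider the factor between the first *finish* and the last *reset* before it. This factor starts with the counter at $0$ and takes the mode from $\mathsf W$ to $\mathsf F$. So it consists of passes of length $k$.

Its first pass wipes the belt, leaving exactly the states $(i,0)$ occupied. Each later pass starts in mode $\mathsf C$ and adds $1$ modulo $3^k$ to the ternary number on the belt, whose least significant digit is in cell $1$. Such a pass ends in $\mathsf F$ exactly when all digits were $2$. The factor therefore has length at least $3^k$.

Conversely, *reset*, one wiping pass, $3^k$ incrementing passes and $k$ copies of *finish* form a carefully synchronising word.

There are $O(\log k)$ letters and $O(\log^2k)$ special states. Lemma 6 gives a two-letter automaton with $3k+O(\log^3k)$ states whose shortest carefully synchronising word has length at least $3^k$. Padding proves part 1. ∎

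### 4.3 Diameter

As in [9], we force the tokens through all subsets of a given size between applications of a permutation of large order. Constant-alphabet enumerations of subsets appear in [5, 11]. Verifying occupied cells by counting empty ones is an idea from [11].

**Letters.** The belt now has states $1,\dots,k$, called cells. Put $\ell=\lfloor k/2\rfloor$, and start with tokens on cells $1,\dots,\ell$. We write a configuration as a binary word of length $k$.

There are letters $0,1,\hat0,\hat1$, and end versions of $0$ and $1$. Each acts on the belt in three steps:

1. If it has a hat, it exchanges cells $1$ and $2$.
2. If its digit is $0$, it kills cell $1$.
3. It rotates the belt by $i\mapsto i-1$ for $i\ge2$ and $1\mapsto k$.

There is one further letter $y$. Partition the belt into consecutive intervals. The first has length $k-\ell$. The next ones have the prime lengths $2,3,5,\dots$, for as long as these fit, and any remaining cells form one last interval. The letter $y$ rotates each interval, sending its first cell to its last and every other cell $i$ to $i-1$.

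There are $O(\sqrt k)$ intervals. By the prime number theorem, the order $g$ of $y$ on the last $\ell$ cells satisfies
$$\ln g\ge(1+o(1))\sqrt{\ell\ln\ell}.$$

Attach two counters, each with moduli $\lceil\sqrt k\rceil$ and $\lceil\sqrt k\rceil+1$. The first counts all letters except $y$ and has $h=k$. The second counts the letters with digit $0$ and has $h=k-\ell$.

Consider a pass without $y$ that kills no token, and view the belt as fixed. The $i$th letter exchanges positions $i$ and $i+1$ if it has a hat. It then checks that position $i$ is empty if its digit is $0$. The last letter has no hat, so no later letter of the pass alters position $i$. Exactly $k-\ell$ positions are checked. Hence *the configuration after the pass is its sequence of digits*.

**Control.** We allow three types of pass. In the table, $a,b\ge0$, $v\in\{0,1\}^*$, and the last letter of each word is an end version. The configuration before the pass is found by undoing the exchanges.

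| Type | Word | Effect |
|---|---|---|
| advance | $0^a1^b\,\hat0\,1\,v$ | $0^a1^b10v\to0^a1^b01v$ |
| pack | $0^a\,\hat1^b\,0\,v$, with $b\ge1$ and $v$ not starting with $1$ | $0^{a+1}1^bv\to0^a1^b0v$ |
| verify | $0^a1^b$ | $0^{k-\ell}1^\ell$ is unchanged |

Every exchange involves a token and an empty cell. So passes preserve the left-to-right order of the tokens.

We impose two more rules:

- The letter $y$ occurs immediately after each verify pass, and nowhere else.
- A pass is a pack pass if and only if it immediately follows $y$, an advance pass with $a,b\ge1$, or a pack pass with $a\ge1$.

The prefixes of words obeying these pass types and rules form a regular language independent of $k$. Add a fixed partial DFA, with one token, that survives exactly on this language.

**The forced run.** From $0^a1^{b+1}0v$, an advance pass and the forced pack passes lead to $1^b0^{a+1}1v$. With the least significant bit written first, this is the next larger binary number with $\ell$ ones.

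Starting from $1^\ell0^{k-\ell}$, it therefore takes $\binom k\ell-1$ advance passes to reach $0^{k-\ell}1^\ell$. Only there is a verify pass possible. Then $y$ is applied, and pack passes restore the initial configuration. Call this whole sequence a *round*.

Let $u$ be a word that performs $g-1$ rounds, and let $u'$ induce the same partial transformation. Then $u'$ keeps all the initial tokens alive, so it follows the forced run. It returns the first counter to $0$, so it does not stop inside a pass.

The word $u'$ also leaves the belt tokens in the same order as $u$. Only $y$ changes this order, so the number of occurrences of $y$ in $u'$ is congruent to $g-1$ modulo $g$. Hence
$$|u'|\ge(g-1)\binom k\ell .$$

The alphabet has constant size. The special states lie among cells $1$ and $2$, the first cells of the intervals, the counters and the control automaton. There are $O(\sqrt k)$ of them.

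By Lemma 6 and padding, for every large $n$ we may take $k=n-O(\sqrt n)$. This gives
$$\operatorname{diam}(n,2)\ \ge\ 2^{\,n-O(\sqrt n)}\,e^{(1+o(1))\sqrt{(n/2)\ln n}}\ =\ 2^ne^{(1+o(1))\sqrt{(n/2)\ln n}},$$
which proves part 2. ∎

## 5. What remains open

The maximum diameter of a finite semigroup of rational $n\times n$ matrices now lies between $2^{n+o(n)}$ and $2^{O(n\log n)}$. By Theorem C, the lower bound holds already for two zero-one matrices. The example after Theorem A shows that deleting a factor cannot by itself give an upper bound of $2^{O(n)}$.

For shortest zero products, the best known lower bound is quadratic (see [7]). Theorem B leaves open whether a polynomial upper bound holds.

## References

1. R. Ait El Manssour, R. Guttenberg, N. Lhote, M. Shirmohammadi, J. Worrell. Revisiting finiteness of matrix monoids. ICALP 2026; arXiv:2611.26143.
2. J. Almeida, B. Steinberg. Matrix mortality and the Černý–Pin conjecture. DLT 2009.
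3. M. de Bondt, H. Don, H. Zantema. Lower bounds for synchronizing word lengths in partial automata. *Int. J. Found. Comput. Sci.* 30 (2019); arXiv:1801.10436.
4. G. Bumpus, C. Haase, S. Kiefer, P.-I. Stoienescu, J. Tanner. On the size of finite rational matrix semigroups. ICALP 2020; arXiv:1909.04756.
5. L. Fleischer, M. Kufleitner. Green's relations in deterministic finite automata. *Theory Comput. Syst.* 63 (2019).
6. B. Gerencsér, V. V. Gusev, R. M. Jungers. Primitive sets of nonnegative matrices and synchronizing automata. *SIAM J. Matrix Anal. Appl.* 39 (2018); arXiv:1602.07556.
7. S. Kiefer, A. Ryzhikov. The asymptotic size of finite irreducible semigroups of rational matrices. STACS 2026; arXiv:2601.01236.
8. P. V. Martyugin. A lower bound for the length of the shortest carefully synchronizing words. *Russian Mathematics* 54 (2010).
9. P. Panteleev. Preset distinguishing sequences and diameter of transformation semigroups. LATA 2015.
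10. I. K. Rystsov. Asymptotic estimate of the length of a diagnostic word for a finite automaton. *Cybernetics* 16 (1980).
11. A. Ryzhikov. Careful synchronisation and the diameter of transformation semigroups with few generators. arXiv:2506.13962.
12. B. Steinberg. A short proof of a bound on the size of finite irreducible semigroups of rational matrices. arXiv:2601.03206.
13. A. Weber, H. Seidl. On finitely generated monoids of matrices with entries in $\mathbb N$. *RAIRO Inform. Théor. Appl.* 25 (1991), 19–38.
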